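\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{times,amsmath,amssymb}
\newcommand{\tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathbb{E}}
\def\la{\langle} \def\ra{\rangle}
\def\nn{\nonumber}
\begin{document}
\title{Universality of squeezed vacuum and sharp Heisenberg limits for quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the estimation of an arbitrary quadratic Hamiltonian of any
number of bosonic modes at fixed mean photon number $N$. We prove that a
squeezed vacuum maximizes the quantum Fisher information (QFI) among all
Gaussian probes, at every energy and even when ancillas are free. This
settles, for quadratic generators, a question left open by
\v{S}afr\'anek and Fuentes. We obtain the maximum exactly for passive and
for purely active Hamiltonians, and up to a vanishing remainder in
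general. We then determine the exact constant in the Heisenberg limit on
the mean square error, over all probes and adaptive strategies using
$o(N)$ passes. For single-mode squeezing, two-mode squeezing and two-mode
mixing, the smallest root mean square error is asymptotically $0.396/N$,
whereas the smallest error of Gaussian probes used in parallel is
$1/(2N)$, whatever the measurement. Gaussian probes of this kind thus
reach the ultimate scaling but not the ultimate precision.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
This paper concerns the coupling $\theta$ of a unitary
$U_\theta=\exp(-i\theta G)$, where $G$ is any Hamiltonian quadratic in the
operators of $n$ bosonic modes. We look for the probes that give the
smallest error for a given mean number $N$ of photons sent into the device,
and for the value of that error.

Quadratic Hamiltonians describe lossless interferometers, parametric
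amplifiers and networks in which the two act together \cite{Wee12}. The
passive ones conserve the photon number. The others do not commute with the
quantity being constrained, and this is the main difficulty in optimizing
the probe.

Quantum estimation theory (QET) \cite{QET} poses the problem in two ways.
Local QET maximizes the quantum Fisher information (QFI) \cite{BC94}, which
governs the error after many repetitions. Gaiba and Paris \cite{GP} compared
several families of Gaussian probes for single-mode squeezing, two-mode
mixing and two-mode squeezing, and proposed squeezed vacuum as a universal
probe. \v{S}afr\'anek and Fuentes \cite{SF} treated further one- and
two-mode channels. In all their examples the optimal probe spends its whole
energy on squeezing, and they reported that they could not prove this in
general. For passive circuits the Gaussian optimum was found by Matsubara
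{\em et al.} \cite{Mat19}. Gong and Guha \cite{GG} showed that free
ancillas do not change it, and asked whether this persists for several
parameters.

Global QET minimizes the actual error when $\theta$ is only known to lie in
an interval and $N$ is the entire budget. For a phase shift, the sharp
Heisenberg limit is fixed by a zero of the Airy function \cite{Airy,BHZW}.
Berry {\em et al.} \cite{BHZW} also treated generators with integer spectrum
of both signs, taking $\la|G|\ra$ as the resource. G\'orecki {\em et al.}
\cite{Gor20} included adaptive strategies for bounded generators. For
single-mode squeezing \cite{Mil94}, Chiribella, D'Ariano and Sacchi
\cite{Chi06} found the optimal measurement for each probe, and obtained the
error $1/(2N)$ with displaced squeezed states. A comparison of scalings led
Ref.~\cite{GP} to conclude that Gaussian states attain the ultimate
precision.

Here we treat both problems for every quadratic $G$. We prove that each
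Gaussian probe is outperformed or matched, for all quadratic Hamiltonians at
once, by a random squeezed vacuum of the same energy (Result 1), and we
evaluate the maximal QFI (Result 2). We then find the sharp Heisenberg limit
over all probes (Result 3). For squeezing it is $0.396/N$, which improves on
the $1/(2N)$ of Ref.~\cite{Chi06}. Finally, we prove that $1/(2N)$ is the
exact limit of Gaussian probes used in parallel (Result 4).

Section \ref{s:qet} fixes the notation and the two figures of merit. Section
\ref{s:loc} deals with the QFI and Section \ref{s:glo} with the error at
fixed total energy. Section \ref{s:out} draws the conclusions. Three
technical steps are proved in the Appendix.

%%%%%%%%%%%%%%%%%%%%
\section{Local and global quantum estimation theory}
\label{s:qet}
Let $R=(x_1,p_1,\dots,x_n,p_n)^T$, with $[R_j,R_k]=i\Omega_{jk}$, and let
$\hat N=(R^TR-n)/2$ be the photon number. We write
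\begin{align}
G=\tfrac12 R^THR ,
\end{align}
with $H\neq0$ real and symmetric, and put
\begin{align}
h_+=\max(\lambda_{\max},0),\quad h_-=\max(-\lambda_{\min},0),
\end{align}
where $\lambda_{\max},\lambda_{\min}$ are the extreme eigenvalues of $H$.
Changing the sign of $\theta$ if necessary, we assume
$h\equiv\|H\|=h_+\geq h_-$. The Hamiltonian is {\em passive} if
$H\Omega=\Omega H$. It is {\em purely active} if $H\Omega=-\Omega H$, that
is, if it contains only the terms $a_ja_k$ and their adjoints. Ancillas are
arbitrary, and only photons entering the device are counted.

A Gaussian state of the $n$ signal modes has mean $d=\la R\ra$, covariance
$\sigma_{jk}=\la\{R_j-d_j,R_k-d_k\}\ra$ and energy
\begin{align}
N=\tfrac14(\tr\sigma-2n)+\tfrac12|d|^2 .
\end{align}
We use the following standard facts \cite{Wee12}. One has
$\sigma=S(\oplus_j\nu_j\openone_2)S^T$ with $S$ symplectic and
$\nu_j\geq1$. The state is pure when all $\nu_j=1$. In that case
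$\sigma^{-1}=\Omega^T\sigma\Omega$, and $\sigma$ has orthonormal
eigenvectors $u_j,\Omega u_j$ with eigenvalues $e^{\pm2r_j}$. A pure state
with $d=0$ is called a {\em squeezed vacuum}. It is a product of
single-mode squeezed vacua, with $N_j=\sinh^2r_j$ photons, in a suitable
basis of modes.

The QFI of any probe obeys $F\leq4\,\Var\,G$, with equality for pure states
\cite{BC94}. For Gaussian states Wick's theorem gives
\begin{align}
4\,\Var\,G&=f(\sigma)+2\,d^TH\sigma Hd, \label{var}\\
f(\sigma)&=\tfrac12\tr[(H\sigma)^2]+\tfrac12\tr[(H\Omega)^2]. \label{f}
\end{align}
We denote by $F_{\max}(N)$ the supremum of $F$ over Gaussian states of signal
and ancillas with signal energy $N$. The restriction to Gaussian states
matters here, since a bound on the mean energy alone does not bound the QFI
\cite{BHZW}.

In the global problem $\theta$ lies in a fixed closed interval $\Theta$ of
length $|\Theta|>0$. A strategy uses the device at most $M$ times, with
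arbitrary operations, measurements and feedback in between. For every
$\theta\in\Theta$, the mean photon numbers at the inputs of all the uses must
add up to at most $N$. The figure of merit is
\begin{align}
\Delta\theta=\inf_{\rm strategies}\ \sup_{\theta\in\Theta}
\big[\E_\theta(\hat\theta-\theta)^2\big]^{1/2},
\end{align}
with no assumption of unbiasedness. We write $\Delta\theta_G$ when the
strategy must be Gaussian and parallel. This means that one Gaussian state of
ancillas and $M$ copies of the signal modes is prepared, each copy crosses the
device once, and an arbitrary joint measurement follows. We take
$1\leq M=o(N)$. Some limit on $M$ is needed, because an active device
reveals $\theta$ even with the vacuum at its input.

Our lower bounds use the variable conjugate to $\theta$, in the spirit of the
Fourier arguments of Refs.~\cite{BHZW,Gor20}. After purification, a strategy
is a sequence of isometries and uses of $U_\theta$ acting on a vector
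$|\psi_\theta\ra$. It ends with the measurement of an observable $X$, whose
spectrum may be taken in $\Theta$. Fix a smooth real function $\chi$
supported in $\Theta$, with $\int\chi^2=1$. Regard
$\chi(\theta)|\psi_\theta\ra$ as a vector in
$L^2(\mathbb R)\otimes\mathcal H$, and let $K=i\partial_\theta$. Operations
independent of $\theta$ commute with $K$, while a use of the device acts as
\begin{align}\label{shift}
U_\theta^\dag KU_\theta=K+G .
\end{align}
Let $q$ be the final distribution of $K$. The unitary that shifts $\theta$ to
$\theta-X$ commutes with $K$. In the $K$ representation it turns the final
vector into a function $\Phi(k)$ with $\|\Phi(k)\|^2=q(k)$ and
\begin{align}
\int\|\Phi'(k)\|^2dk=\int\chi^2(\theta)\,\E_\theta(\hat\theta-\theta)^2d\theta .
\nn
\end{align}
Since $|\partial_k\|\Phi\||\leq\|\Phi'\|$, we obtain
\begin{align}\label{basic}
\sup_{\theta}\E_\theta(\hat\theta-\theta)^2\geq\tfrac14I(q),\quad
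I(q)=4\int(\partial_k\sqrt q\,)^2dk .
\end{align}

%%%%%%%%%%%%%%%%%%%%
\section{Estimation of quadratic couplings}
\label{s:loc}
We first reduce the optimization of the QFI to squeezed vacua, and then
evaluate the maximum.

\subsection{Universality of squeezed vacuum}
Take a Gaussian probe whose signal modes have moments $(d,\sigma)$ and energy
$N$. The matrix $\bar\sigma=\sigma+2dd^T$ is the covariance of a centered
Gaussian state of the same energy. By Eqs.~(\ref{var}) and (\ref{f}),
\begin{align}\label{step1}
f(\bar\sigma)=4\,\Var\,G+2(d^THd)^2 .
\end{align}
It remains to remove the mixedness of $\bar\sigma$. Convexity cannot be
used, because $f$ is not convex when $H$ is indefinite. We use instead the
fact that $f$ is subharmonic on suitable discs of constant energy.

Write $\bar\sigma=\sum_j\nu_jS_jS_j^T$, where $S_j$ are the $2n\times2$
blocks of a symplectic matrix. Define
\begin{align}
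e_j&=\sqrt{\det S_j^TS_j},\qquad T_j=(S_j^TS_j/e_j)^{1/2},\nn\\
W_j&=S_jT_j^{-1}.
\end{align}
Since $\det T_j=1$, the matrix $W=(W_1,\dots,W_n)$ is symplectic. Moreover,
$W_j^TW_j=e_j\openone_2$ and $\bar\sigma=\sum_jW_j(\nu_jT_j^2)W_j^T$. We
parametrize
\begin{align}
\nu_jT_j^2=\alpha_j\openone_2+D(z_j),\quad
D(z)=\begin{pmatrix}{\rm Re}\,z&{\rm Im}\,z\\{\rm Im}\,z&-{\rm Re}\,z\end{pmatrix},
\nn
\end{align}
so that $\alpha_j^2-|z_j|^2=\nu_j^2$. For any complex numbers $\zeta_j$ with
$|\zeta_j|^2=\alpha_j^2-1$, the matrix
\begin{align}
\sigma_\zeta=\sum_jW_j\,[\alpha_j\openone_2+D(\zeta_j)]\,W_j^T
\end{align}
is the covariance of a squeezed vacuum, because each bracket is positive with
unit determinant. Its trace is $2\sum_je_j\alpha_j=\tr\bar\sigma$, so its
energy is exactly $N$.

If $\nu_j=1$ we put $\zeta_j=z_j$. Otherwise $z_j$ lies inside the circle
$|\zeta_j|^2=\alpha_j^2-1$, and we draw the angle of $\zeta_j$ with the
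Poisson density
\begin{align}
\frac1{2\pi}\,\frac{\nu_j^2-1}{|\zeta_j-z_j|^2},
\end{align}
independently for each $j$. The Poisson kernel reproduces harmonic
functions. Hence $\xi_j=\zeta_j-z_j$ satisfies
\begin{align}\label{mom}
\E\,\xi_j=\E\,\xi_j^2=0,\qquad \E|\xi_j|^2=\nu_j^2-1 .
\end{align}

Now take any $H$, and write $H_j\equiv W_j^THW_j=c_j\openone_2+D(g_j)$.
Multiplying $2\times2$ matrices gives
\begin{align}
\tr[(H_jD(\xi))^2]=2c_j^2|\xi|^2+2\,{\rm Re}(\bar g_j^2\xi^2).
\end{align}
We expand $f(\sigma_\zeta)$ in
$\sigma_\zeta-\bar\sigma=\sum_jW_jD(\xi_j)W_j^T$. By Eq.~(\ref{mom}) and
independence, the linear term and the products with $j\neq k$ average to
zero. Together with Eq.~(\ref{step1}) this yields the identity
\begin{align}\label{identity}
\E f(\sigma_\zeta)=4\,\Var\,G+2(d^THd)^2+\sum_jc_j^2(\nu_j^2-1).
\end{align}
The last two terms are nonnegative, $f(\sigma_\zeta)$ is the QFI of a squeezed
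vacuum, and the law of $\zeta$ does not depend on $H$. Since the squeezed
vacua of energy $N$ form a compact set, we have proved the following.

\medskip\noindent
{\bf Result 1.} {\em For every Gaussian probe with signal energy $N$, pure or
mixed and with arbitrary ancillas, there is a probability distribution over
$n$-mode squeezed vacua of energy $N$ whose average QFI is at least that of
the probe for every quadratic $G$. In particular, for every $G$ and $N$,
$F_{\max}(N)$ is attained by a squeezed vacuum without ancillas.}
\medskip

The QFI of a squeezed vacuum is attained by homodyne detection after a
suitable passive network \cite{Mon13}, so the local optimum needs only
Gaussian resources.

Result 1 applies to any smooth family of Gaussian unitaries without
displacement, since its local generators $iU^\dag\partial U$ are quadratic.
For several parameters we apply it to all real combinations of the
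generators. The QFI matrix of the probe is then bounded, in the matrix order,
by the average QFI matrix of the squeezed vacua. Thus a recorded classical
random choice can replace the ancillas. This answers the question of
Ref.~\cite{GG} at the level of the QFI matrix, though it says nothing about
the compatibility of the optimal measurements.

\subsection{Maximal quantum Fisher information}
For a squeezed vacuum,
$\tr\sigma^2=2n+16\sum_jN_j(N_j+1)$. We also have
$\tr[(H\sigma)^2]\leq\tr(H^2\sigma^2)$ and
$\tr[(H\Omega)^2]\leq2nh^2$. Therefore
\begin{align}\label{up}
f(\sigma)\leq8h^2\Big(N+\sum_jN_j^2\Big)+2nh^2 .
\end{align}
For a lower bound, let $u$ be a unit eigenvector of $H$ with eigenvalue
$\pm h$, let $v=\Omega u$, and let $P_u$ project onto the complement of $u$
and $v$. Put all the photons in this mode:
\begin{align}
\sigma_u=\lambda uu^T+\lambda^{-1}vv^T+P_u,\quad
(\lambda-\lambda^{-1})^2=16N(N+1),\nn
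\end{align}
with $\lambda\geq1$. Since $\sigma_u^{1/2}$ is symplectic,
$f(\sigma_u)=\frac14\tr[(\tilde H+\Omega\tilde H\Omega)^2]$ with
$\tilde H=\sigma_u^{1/2}H\sigma_u^{1/2}$. Keeping only the diagonal entries
along $u$ and $v$ gives
\begin{align}\label{low}
f(\sigma_u)\geq\tfrac12(h\lambda-|v^THv|/\lambda)^2\geq8h^2N(N+1).
\end{align}

Suppose next that $G$ is passive or purely active. Then $H^2$ commutes with
$\Omega$, so $\tr(H^2\sigma^2)=\tr(H^2\sigma^{-2})$ and
\begin{align}
\tr[(H\sigma)^2]&\leq\tr H^2+\tfrac12\tr[H^2(\sigma-\sigma^{-1})^2]\nn\\
&\leq\tr H^2+16h^2N(N+1).
\end{align}
Both steps are equalities for $\sigma_u$, because $v$ is now also an
eigenvector of $H$ with eigenvalue $\pm h$.

For general $H$, consider an optimal squeezed vacuum at large $N$, with $N_1$
the largest of the $N_j$. Equations (\ref{up}) and (\ref{low}) give
$NN_1\geq\sum_jN_j^2\geq N^2-n/4$. Hence
\begin{align}\label{conc}
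N-N_1\leq n/(4N).
\end{align}
We may therefore write $\sigma=\lambda uu^T+\sigma'$, where $u$ is now an
unknown unit vector, $\sigma'u=0$, $\sigma'=P_u+o(1)$, $\lambda\to\infty$ and
$\lambda^2\leq16N(N+1)+2$. With $\eta=h^2-(u^THu)^2\geq0$ we have
$u^TH\sigma'Hu\leq\|\sigma'\|\eta$, and so
\begin{align}
\tr[(H\sigma)^2]\leq\;&h^2[16N(N+1)+2]-\eta\lambda(\lambda-2\|\sigma'\|)\nn\\
&+\tr[(HP_u)^2]+o(1). \label{asy}
\end{align}
Equation (\ref{low}) forces $\eta\to0$. Every limit point of $u$ is thus an
eigenvector with eigenvalue $\pm h$. For such an eigenvector, $\sigma_u$
saturates Eq.~(\ref{asy}) up to $o(1)$, and
\begin{align}
\tr[(HP_u)^2]=\tr H^2-h^2-2|Hv|^2+(v^THv)^2.\nn
\end{align}
Let $F_0=f(\openone)$ be the QFI of the vacuum. Collecting these facts, we
arrive at our second result.

\medskip\noindent
{\bf Result 2.} {\em For every quadratic $G$ and every $N$,
\begin{align}
0\leq F_{\max}(N)-8h^2N(N+1)\leq2nh^2 .
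\end{align}
As $N\to\infty$ this difference converges to
\begin{align}
F_0+\max_u\left[\tfrac12h^2-|Hv|^2+\tfrac12(v^THv)^2\right],
\end{align}
where $v=\Omega u$ and $u$ runs over the unit eigenvectors of $H$ with
eigenvalue $\pm h$. If $G$ is passive or purely active, then at every $N$
\begin{align}\label{exact}
F_{\max}(N)=8h^2N(N+1)+F_0 ,
\end{align}
with $F_0=0$ and $F_0=\tr H^2$ respectively.}
\medskip

The passive case of Eq.~(\ref{exact}) is the result of
Refs.~\cite{Mat19,GG}.

\subsection{Single-mode squeezing, two-mode mixing and two-mode squeezing}
The three Hamiltonians of Ref.~\cite{GP} all have $h_+=h_-=1$.
Equation (\ref{exact}) gives
\begin{align}
G&=\tfrac12(a^{\dag2}+a^2): & F_{\max}&=8N(N+1)+2,\nn\\
G&=a^\dag b+ab^\dag: & F_{\max}&=8N(N+1),\nn\\
G&=a^\dag b^\dag+ab: & F_{\max}&=8N(N+1)+4.\nn
\end{align}
The first value is that of Ref.~\cite{GP}. In the two-mode cases, the pair of
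equally squeezed vacua used there gives $4N^2+8N$ and $4(N+1)^2$ in terms of
the total energy, which is asymptotically half of the optimum. These channels
were also examined in Ref.~\cite{SF}.

%%%%%%%%%%%%%%%%%%%%
\section{Estimation at fixed total energy}
\label{s:glo}
Result 2 would suggest the error $1/(\sqrt8\,hN)\simeq0.354/(hN)$. However,
the Cram\'er-Rao bound need not be attainable when $N$ is the entire budget.
For an unknown phase, a single squeezed vacuum does not even give Heisenberg
scaling \cite{Bag08}. We now compute the actual limits.

\subsection{Arbitrary probes}
Define
\begin{align}
V(x)=\begin{cases}x/h_+,&x\geq0,\\ |x|/h_-,&x<0,\end{cases}
\end{align}
with $V=+\infty$ on $x<0$ if $h_-=0$. Classically, $V(x)$ is the least energy
at which $G$ takes the value $x$. Let $E_0$ be the lowest eigenvalue of
$-\partial_x^2+V$, and put
\begin{align}\label{kH}
k_H=2(E_0/3)^{3/2}.
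\end{align}
For a normalized function $\phi$, let $T=\int\phi'^2$ and $U=\int V\phi^2$.
Dilating $\phi$ gives $T/s^2+sU\geq E_0$ for all $s>0$. Minimizing over $s$,
\begin{align}\label{TU}
TU^2\geq k_H^2 ,
\end{align}
with equality for the ground state and its dilations.

On each half-line the ground state is an Airy function. For $h_->0$,
matching at the origin shows that $E_0$ is the smallest root of
\begin{align}
h_+^{-1/3}\Ai'(z_+)\Ai(z_-)+h_-^{-1/3}\Ai'(z_-)\Ai(z_+)=0,\nn
\end{align}
where $z_\pm=-E_0h_\pm^{2/3}$. In terms of the first zeros
$a_1\simeq-2.3381$ of $\Ai$ and $a_1'\simeq-1.0188$ of $\Ai'$,
\begin{align}
k_H&=\frac2h\left(\frac{|a_1'|}{3}\right)^{3/2}\simeq\frac{0.396}{h}&&(h_-=h_+),\\
k_H&=\frac2h\left(\frac{|a_1|}{3}\right)^{3/2}\simeq\frac{1.376}{h}&&(h_-=0).
\end{align}
These two numbers are familiar from phase estimation \cite{Airy,BHZW}. What
has to be shown is that they survive when the constraint is on $\hat N$,
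which does not commute with $G$, and when the spectrum of $G$ is arbitrary.

We start with the lower bound, for $h_->0$. In Appendix \ref{a:op} we prove
the operator inequality
\begin{align}\label{opineq}
V(G)\leq\hat N+C_1 ,
\end{align}
with $C_1$ depending only on $H$. The operators $K$ and $G$ commute, and
$V(k+x)\leq V(k)+V(x)$. By Eq.~(\ref{shift}), each use of the device
therefore raises $\la V(K)\ra$ by at most $C_1$ plus the input energy,
averaged over $\theta$ with weight $\chi^2$. The initial value $C_2$ of
$\la V(K)\ra$ is finite, because $\chi$ is smooth with compact support. Hence
$\int Vq\leq N+C_1M+C_2$. Equations (\ref{basic}) and (\ref{TU}) now give
\begin{align}\label{lower}
\Delta\theta\geq\frac{k_H}{N+C_1M+C_2}.
\end{align}
If $h_-=0$, we repeat the argument with a number $\epsilon>0$ in place of
$h_-$, and let $\epsilon\to0$ after $N\to\infty$. By monotone convergence of
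the quadratic forms, $E_0$ tends to its value on the half-line. In all cases
$\liminf N\Delta\theta\geq k_H$.

We next construct a probe that attains this bound with one use of the device.
Let $|d\ra$ be the coherent state with mean $d$. A Gaussian integral gives,
for small $t$,
\begin{align}\label{coh}
\la d|U_t|d\ra=c(t)\exp\left[-\tfrac{it}2d^THd-t^2d^TQ(t)d\right],
\end{align}
where $c$ and the symmetric matrix $Q$ are smooth and $c(0)=1$. Comparison
with Eq.~(\ref{var}) shows that $Q(0)=H^2/4$. Also ${\rm Re}\,Q\geq0$, since
the overlap is bounded for all $d$.

By dilating, truncating and smoothing the ground state, we choose a smooth
normalized $\phi$ with $\int V\phi^2<1$ and with $\int\phi'^2$ as close to
$k_H^2$ as we wish. We take its support to be a compact interval, in whose
interior $\phi>0$. Let $u_\pm$ be unit eigenvectors with
$Hu_\pm=\pm h_\pm u_\pm$, and put
\begin{align}
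d(x)&=\sqrt{2y_+/h_+}\;u_++\sqrt{2y_-/h_-}\;u_-,\nn\\
y_\pm&=\tfrac12\big(\sqrt{x^2+\epsilon^2}\pm x\big).
\end{align}
If $h_-=0$, the support of $\phi$ is taken inside $(0,\infty)$ and
$d(x)=\sqrt{2x/h}\,u_+$. In both cases $\frac12d^THd=x$, and
$\frac12|d|^2=V(x)+O(\epsilon)$. With an ancilla of coordinate $x$, the probe
is
\begin{align}\label{probe}
|\Psi\ra=\int dx\,\phi(x)\,\big|\sqrt N\,d(x)\big\ra\otimes|x\ra .
\end{align}
For a small fixed $\epsilon>0$ its signal energy is below $N$.

Let $p=\phi^2$ and $t=s/N$. By Eq.~(\ref{coh}),
\begin{align}
g_N(s)&\equiv\la\Psi|U_{s/N}|\Psi\ra=c(t)\int p(x)\,e^{-s\vartheta(t,x)}dx,\nn\\
\vartheta(t,x)&=ix+t\,d(x)^TQ(t)\,d(x).
\end{align}
The product $y_+y_-$ is constant and $|\partial_xy_\pm|\leq1$. Hence there is
a $t_0>0$, depending only on $H$, such that $|\partial_x\vartheta|\geq1/2$ for
$|t|\leq t_0$. Moreover ${\rm Re}(s\vartheta)\geq0$. Each integration by
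parts in $x$ therefore gains a factor $1/|s|$, uniformly in $N$. A derivative
in $s$ produces integrals of the same form, because
$\partial_s(s\vartheta)=\partial_t(t\vartheta)$. Thus, for all integers
$j,l\geq0$,
\begin{align}
&\sup_{N\geq1}\ \sup_{|s|\leq Nt_0}|s|^j\,|g_N^{(l)}(s)|<\infty,\label{c1}\\
&\lim_{N\to\infty}g_N(s)=\int p(x)\,e^{-isx}dx .\label{c2}
\end{align}
In Appendix \ref{a:meas} we show that these properties yield a measurement
for which
\begin{align}\label{ach}
\limsup_{N\to\infty}N^2\sup_{\theta\in\Theta}\E_\theta(\hat\theta-\theta)^2
\leq\tfrac14I(p),
\end{align}
provided $|\Theta|\leq t_0/2$. Here $I(p)/4=\int\phi'^2$, which completes the
proof of the following statement.

\medskip\noindent
{\bf Result 3.} {\em For every quadratic $G$ there is a length $\ell>0$ such
that, for every fixed interval with $|\Theta|\leq\ell$ and every $M=o(N)$,
\begin{align}
\lim_{N\to\infty}N\Delta\theta=k_H .
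\end{align}
One use of the device suffices. The lower bound holds on every interval.}
\medskip

A restriction on $|\Theta|$ is unavoidable in general, since $U_\theta$ may be
periodic.

\subsection{Gaussian probes}
Consider a parallel strategy with a Gaussian probe. In this derivation, $H$,
$G$, $d$ and $\sigma$ refer to all the $nM$ signal modes, so that $\|H\|$ is
still $h$. Put $\bar N=N+nM/2$. By Eq.~(\ref{shift}), the final value of $K$
is the sum of two independent variables: one with a law fixed by $\chi$, and
the outcome of a measurement of $G$ on the probe.

Let $\kappa_j$ be the cumulants of $k=K/(h\bar N)$. For real $a$, the
polynomial $w=(k-\kappa_1)-a[(k-\kappa_1)^2-\kappa_2]$ satisfies $\E w'=1$.
Integration by parts and the Cauchy-Schwarz inequality give the moment bound
\cite{Jar84}
\begin{align}\label{jar}
\frac1{(h\bar N)^2I(q)}\leq\E w^2=\kappa_2-2a\kappa_3+a^2(\kappa_4+2\kappa_2^2).
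\end{align}

We compare these cumulants with those of the classical variable
$Y=r^THr/(2h\bar N)$, where $r$ is normal with mean $d$ and covariance
$\sigma/2$. By Wick's theorem, the cumulant of $G$ of order $j=2,3,4$ is a
fixed finite sum of terms
\begin{align}
\tr(H\Gamma_1\cdots H\Gamma_j),\qquad d^TH\Gamma_1H\cdots\Gamma_{j-1}Hd,\nn
\end{align}
where each $\Gamma_i$ is $(\sigma\pm i\Omega)/2$. Dropping $\Omega$ gives the
classical cumulant. We have $\|\Omega\|=1$ and $|d|^2\leq2\bar N$, and the
trace norms of $\sigma$ and $\Omega$ are at most $4\bar N$. Every term
containing $\Omega$ is therefore $O(h^j\bar N^{j-1})$. The variable fixed by
$\chi$ adds $O(1)$ to each cumulant of $K$. It follows that
$\kappa_2,\kappa_3,\kappa_4$ equal the cumulants of $Y$ up to $O(1/\bar N)$,
uniformly over the probes.

Now write $r=L\xi$, where $L=(\sqrt{\sigma/2},\,d)$ and $\xi=(Z,1)$ with $Z$
a standard normal vector. Then $Y=\xi^TB\xi$, where $B=L^THL/(2h\bar N)$ has
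trace norm
\begin{align}
\|B\|_1\leq\tr(L^TL)/(2\bar N)\leq1 .
\end{align}
In Appendix \ref{a:cum} we prove that the cumulants of every such $Y$ obey
\begin{align}\label{cumineq}
\kappa_2>1\ \Longrightarrow\ \kappa_3^2\geq(\kappa_2-1)(\kappa_4+2\kappa_2^2).
\end{align}
In words, a variance above one can only be obtained together with a large
skewness.

If $Y$ has variance at most one, we take $a=0$ in Eq.~(\ref{jar}). Otherwise
we take $a=\kappa_3/(\kappa_4+2\kappa_2^2)$, evaluated on $Y$. This value is
uniformly bounded, since the cumulants of $Y$ are bounded and its $\kappa_4$
is nonnegative. In both cases $\E w^2\leq1+O(1/\bar N)$, and
Eq.~(\ref{basic}) gives
\begin{align}\label{glower}
\Delta\theta_G\geq\frac{1-O(1/\bar N)}{2h\bar N}.
\end{align}

When $h_+=h_-$ this bound is attained with one use. For single-mode squeezing
this is the result of Ref.~\cite{Chi06}. In general, we use the probe
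(\ref{probe}) with $p=\phi^2$ normal, of zero mean and variance $h^2$, and
with
\begin{align}
d(x)=\frac{u_+-u_-}{\sqrt2}+\frac xh\,\frac{u_++u_-}{\sqrt2}.
\end{align}
This is a Gaussian state of signal energy $N$, and again $\frac12d^THd=x$.
Write $d^TQd=b_0+b_1x/h+b_2x^2/h^2$, so that $b_0=b_2=h^2/4$ at $t=0$. With
$\tau=s^2/N$, the integral over $x$ gives
\begin{align}
g_N(s)=\frac{c(t)}{\sqrt{1+2\tau b_2}}
\exp\left[-\tau b_0+\frac{s^2(ih+tb_1)^2}{2(1+2\tau b_2)}\right].\nn
\end{align}
For $|t|\leq t_0$, with $t_0$ small enough, the real part of the exponent is
at most $-\gamma[\tau+s^2/(1+\tau)]\leq\gamma-2\gamma|s|$ for some
$\gamma>0$. Derivatives in $s$ only bring factors bounded by polynomials in
$|s|$, uniformly in $N$. Thus Eqs.~(\ref{c1}) and (\ref{c2}) hold, and
Eq.~(\ref{ach}) applies with $I(p)=1/h^2$. We have reached our last result.

\medskip\noindent
{\bf Result 4.} {\em For every quadratic $G$, every interval and every
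$M=o(N)$, Gaussian probes used in parallel obey
$\liminf N\Delta\theta_G\geq1/(2h)$. If $h_+=h_-$ and $|\Theta|$ is below a
length depending only on $G$, then
\begin{align}
\lim_{N\to\infty}N\Delta\theta_G=\frac1{2h}>k_H\simeq\frac{0.396}{h}.
\end{align}}

The condition $h_+=h_-$ holds for the three Hamiltonians of Ref.~\cite{GP}.
It also holds for every purely active Hamiltonian, since $\Omega$ then maps
each eigenvector of $H$ to one with the opposite eigenvalue.

%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{s:out}
We have shown that squeezed vacuum is a universal Gaussian probe for local
estimation. It maximizes the QFI for every quadratic Hamiltonian, number of
modes and energy, and neither displacement, mixing nor entanglement with
ancillas can improve on it. The maximum is $8h^2N(N+1)$ plus a bounded term,
whose limit we have computed.

At fixed total energy the picture is different. For squeezing and mixing, the
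three constants multiplying $1/N$ are $0.354$ for the Gaussian Cram\'er-Rao
bound, $0.396$ for the best strategy, and $0.5$ for the best parallel
Gaussian strategy. The last needs about $26\%$ more photons than the best
strategy to reach the same error. The conclusion of Ref.~\cite{GP} on the
ultimate precision therefore holds for the scaling only.

Some questions remain open. We have no closed form for $F_{\max}$ at finite
$N$ when $G$ has both active and passive parts. Result 4 does not cover
adaptive Gaussian strategies, and we have shown it to be sharp only for
$h_+=h_-$. Finally, all our results assume a lossless device, and we do not
propose an optical implementation of the optimal non-Gaussian strategy.

%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Eq.~(\ref{opineq})}
\label{a:op}
The proof works for any positive numbers $h_\pm$ with $-h_-\leq H\leq h_+$.
Write $V(x)=\alpha x+\beta|x|$, where $2\alpha=1/h_+-1/h_-$ and
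$2\beta=1/h_++1/h_-$. The operators
\begin{align}
A_\pm=\tfrac12R^T(\openone\mp H/h_\pm)R\nn
\end{align}
have nonnegative matrices. They are therefore finite sums of squares of
Hermitian linear forms, $A_+=\sum_iL_i^2$ and $A_-=\sum_jJ_j^2$, with
$[L_i,J_j]=i\gamma_{ij}$ and $\gamma_{ij}$ real. On Schwartz functions,
\begin{align}
L_i^2J_j^2+J_j^2L_i^2=2L_iJ_j^2L_i-2\gamma_{ij}^2\geq-2\gamma_{ij}^2 .\nn
\end{align}
Put $A=(A_++A_-)/2=\hat N+n/2-\alpha G\geq0$ and
$\gamma=(\sum_{ij}\gamma_{ij}^2)^{1/2}$. Since $\beta G=(A_--A_+)/2$,
\begin{align}
A^2-\beta^2G^2=\tfrac12(A_+A_-+A_-A_+)\geq-\gamma^2 .\nn
\end{align}
Hence $\|\beta G\psi\|\leq\|(A+\gamma)\psi\|$ on Schwartz functions. These
form a core for every quadratic Hamiltonian, so the inequality extends to the
domain of $A$. Operator monotonicity of the square root \cite{Hei51} gives
$\beta|G|\leq A+\gamma$. This is Eq.~(\ref{opineq}) on Schwartz functions,
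with $C_1=n/2+\gamma$. It extends to all states of finite energy, because
Schwartz functions are a form core for $\hat N$ and the form of $V(G)\geq0$
is closed.

\section{Proof of Eq.~(\ref{ach})}
\label{a:meas}
Assume Eqs.~(\ref{c1}) and (\ref{c2}). The density $p$ is either normal or of
the compactly supported form chosen above. In both cases $p''(x)\neq0$
implies $p(x)>0$. The spectrum of $G$ may be discrete, so we first replace
the spectral distribution of the probe by a smooth density that gives almost
the same overlaps on $\Theta$.

Choose smooth even real functions $\omega$ and $\omega_0$ supported in
$[-t_0,t_0]$. We require $\omega=1$ on $[-t_0/2,t_0/2]$, and $\omega_0$
positive definite with $\omega_0(0)=1$. Then $\omega-\omega_0=t^2\omega_1$
with $\omega_1$ smooth. Define real functions $p_N$, $q_N$ and $e_N$ by their
Fourier transforms $\int(\cdot)\,e^{-isx}dx$, which are respectively
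\begin{align}
\omega(s/N)g_N(s),\quad\omega_0(s/N)g_N(s),\quad s^2\omega_1(s/N)g_N(s).\nn
\end{align}
Then $p_N=q_N+e_N/N^2$, and $q_N\geq0$ by Bochner's theorem. The three
transforms are bounded in Schwartz space by Eq.~(\ref{c1}). They converge
pointwise by Eq.~(\ref{c2}), and hence in Schwartz space. Consequently
$p_N\to p$ and $e_N\to-\omega_1(0)p''$ in that space.

We claim that
\begin{align}
\eta_N\equiv\frac1N+\sup_x\max\{0,-N^2(1+x^2)p_N(x)\}\to0 .\nn
\end{align}
Otherwise, along a subsequence, there are points $x_N$ with
$N^2(1+x_N^2)p_N(x_N)\leq-\eta<0$. Since $q_N\geq0$, also
$(1+x_N^2)e_N(x_N)\leq-\eta$. The $x_N$ are then bounded, and any limit point
has $p''\neq0$ and thus $p>0$. This contradicts $p_N(x_N)<0$.

The function
\begin{align}
m_N(x)=p_N(x)+\frac{\eta_N}{N^2(1+x^2)}\nn
\end{align}
is therefore strictly positive. We next show that $I(m_N)\to I(p)$, by a
local form of Glaeser's inequality \cite{Gla63}. For $\rho>0$ let
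\begin{align}
\Lambda_\rho(x)=|m_N'(x)|/\rho+\sup_{|y-x|\leq\rho}|m_N''(y)| .\nn
\end{align}
Taylor's formula with the step $-m_N'(x)/\Lambda_\rho$, together with
$m_N>0$, gives $m_N'^2/m_N\leq2\Lambda_\rho$. For $\rho=1$ this is at most a
constant times $(1+x^2)^{-1}$, uniformly in $N$. Outside the support of $p$, a
small $\rho$ shows that $m_N'^2/m_N\to0$. Where $p>0$ the ratio tends to
$p'^2/p$. Dominated convergence gives $I(m_N)\to I(p)$.

Let $\Psi_\theta=U_\theta\Psi$, and define in $L^2(\mathbb R)$
\begin{align}
\Phi_\theta=\sqrt{m_N}\,e^{-iN\theta x},\qquad
\varepsilon_\theta=\sqrt{m_N-p_N}\,e^{-iN\theta x}.\nn
\end{align}
For $\theta,\theta'\in\Theta$ we have $|\theta-\theta'|\leq t_0/2$, so
\begin{align}
\la\Phi_\theta|\Phi_{\theta'}\ra=\la\Psi_\theta|\Psi_{\theta'}\ra
+\la\varepsilon_\theta|\varepsilon_{\theta'}\ra .\nn
\end{align}
Hence there is an isometry $\mathcal W$, independent of $\theta$, from
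$\mathcal H\oplus L^2$ into $L^2\oplus\mathcal H'$ for some auxiliary space
$\mathcal H'$, such that
$\mathcal W(\Psi_\theta\oplus\varepsilon_\theta)=\Phi_\theta\oplus0$.

The measurement applies $\mathcal W$ to $\Psi_\theta\oplus0$. On $L^2$ it
measures $X=(i/N)\partial_x$ and moves the outcome to the nearest point of
$\Theta$. On $\mathcal H'$ it returns a fixed point of $\Theta$. By the
triangle inequality, the root mean square error is at most
\begin{align}
\|(X-\theta)\Phi_\theta\|+|\Theta|\,\|\varepsilon_\theta\|
=\frac{\sqrt{I(m_N)}}{2N}+\frac{|\Theta|\sqrt{\pi\eta_N}}{N}\nn
\end{align}
for every $\theta\in\Theta$. This proves Eq.~(\ref{ach}).

\section{Proof of Eq.~(\ref{cumineq})}
\label{a:cum}
Write
\begin{align}
B=\begin{pmatrix}A&y\\y^T&b\end{pmatrix},\qquad\mu=|y|^2,\nn
\end{align}
so that $Y=Z^TAZ+2y^TZ+b$. Diagonalizing $A$ gives the cumulants
\begin{align}
\kappa_2&=2\tr A^2+4\mu=2\tr B^2-2b^2,\nn\\
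\kappa_3&=8\tr A^3+24\,y^TAy=8(\tr B^3-3b\mu-b^3),\nn\\
\kappa_4&=48\tr A^4+192\,y^TA^2y .\nn
\end{align}
Since $\tr A^4\leq(\tr A^2)^2$ and $y^TA^2y\leq\mu\tr A^2$,
\begin{align}\label{k4}
\kappa_4\leq48\tr A^2\,(\tr A^2+4\mu)=12\kappa_2^2-192\mu^2 .
\end{align}

Suppose that $\kappa_2>1$. From $\|B\|_1\leq1$ we get
$\|B\|\geq\tr B^2>1/2$. Changing the sign of $B$ if necessary, we may assume
that $B$ has an eigenvalue $(1+\delta)/2$ with $0<\delta\leq1$. The moduli of
the other eigenvalues add up to at most $(1-\delta)/2$. Therefore
$\tr B^2\leq(1+\delta^2)/2$ and $\tr B^3\geq\delta(3+\delta^2)/4$, which gives
\begin{align}
1<\kappa_2&\leq\bar\kappa\equiv1+\delta^2-2b^2,\nn\\
\kappa_3&\geq2\delta(3+\delta^2)-8|b|^3-24|b|\mu .\label{k3}
\end{align}
In particular, $\varrho\equiv|b|/\delta<1/\sqrt2$. By Eq.~(\ref{k4}) and the
Cauchy-Schwarz inequality,
\begin{align}
&24|b|\mu+\sqrt{(\kappa_2-1)(\kappa_4+2\kappa_2^2)}\nn\\
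&\quad\leq\sqrt{3b^2}\sqrt{192\mu^2}
+\sqrt{\bar\kappa-1}\sqrt{14\bar\kappa^2-192\mu^2}\nn\\
&\quad\leq\sqrt{14}\,\bar\kappa\,\sqrt{\delta^2+b^2}.\nn
\end{align}
In view of Eq.~(\ref{k3}), after division by $\delta$ it suffices to show
that
\begin{align}
6+\delta^2(2-8\varrho^3)\geq
\sqrt{14}\,[1+\delta^2(1-2\varrho^2)]\sqrt{1+\varrho^2}.\nn
\end{align}
At fixed $\varrho$ both sides are affine in $\delta^2$, so we only need to
check the end points. At $\delta^2=0$ the right side is below $\sqrt{21}<6$.
At $\delta^2=1$ the inequality reads
\begin{align}
8(1-\varrho^3)\geq2\sqrt{14}\,(1-\varrho^2)\sqrt{1+\varrho^2}.\nn
\end{align}
It holds because $8>2\sqrt{14}$ and
\begin{align}
(1-\varrho^3)^2-(1-\varrho^2)^2(1+\varrho^2)=\varrho^2(1-\varrho)^2\geq0 .\nn
\end{align}

%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{Wee12} C. Weedbrook {\em et al.}, Rev. Mod. Phys. {\bf 84}, 621 (2012).
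\bibitem{QET} C. W. Helstrom, {\em Quantum Detection and Estimation Theory}
(Academic Press, New York, 1976); A. S. Holevo, {\em Probabilistic and
Statistical Aspects of Quantum Theory} (North-Holland, Amsterdam, 1982).
\bibitem{BC94} S. L. Braunstein, C. M. Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).
\bibitem{GP} R. Gaiba, M. G. A. Paris, {\em Squeezed vacuum as a universal
quantum probe}, arXiv:0802.1682.
\bibitem{SF} D. \v{S}afr\'anek, I. Fuentes, {\em Optimal probe states for the
estimation of Gaussian unitary channels}, arXiv:1603.05545. The open question
is stated at the end of Sec.~IV.
\bibitem{Mat19} T. Matsubara, P. Facchi, V. Giovannetti, K. Yuasa, {\em Optimal
Gaussian metrology for generic multimode interferometric circuit},
arXiv:1802.01452.
\bibitem{GG} Z. Gong, S. Guha, {\em No-go theorem for ancilla-assisted Gaussian
enhancement in passive-unitary estimation}, arXiv:2606.00256.
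\bibitem{Airy} G. S. Summy, D. T. Pegg, Opt. Commun. {\bf 77}, 75 (1990);
A. Bandilla, H. Paul, H.-H. Ritze, Quantum Opt. {\bf 3}, 267 (1991).
\bibitem{BHZW} D. W. Berry, M. J. W. Hall, M. Zwierz, H. M. Wiseman, {\em Optimal
Heisenberg-style bounds for the average performance of arbitrary phase
estimates}, arXiv:1209.3547.
\bibitem{Gor20} W. G\'orecki, R. Demkowicz-Dobrza\'nski, H. M. Wiseman,
D. W. Berry, Phys. Rev. Lett. {\bf 124}, 030501 (2020); W. G\'orecki, {\em
Heisenberg limit beyond quantum Fisher information}, arXiv:2304.14370.
\bibitem{Mil94} G. J. Milburn {\em et al.}, Phys. Rev. A {\bf 50}, 801 (1994).
\bibitem{Chi06} G. Chiribella, G. M. D'Ariano, M. F. Sacchi, Phys. Rev. A
{\bf 73}, 062103 (2006).
\bibitem{Mon13} A. Monras, {\em Phase space formalism for quantum estimation of
Gaussian states}, arXiv:1303.3682.
\bibitem{Bag08} E. Bagan, A. Monras, R. Mu\~noz-Tapia, {\em Phase variance of
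squeezed vacuum states}, arXiv:0807.4108.
\bibitem{Jar84} R. G. Jarrett, Biometrika {\bf 71}, 101 (1984); M. S. Stein,
J. A. Nossek, {\em A pessimistic approximation for the Fisher information
measure}, arXiv:1508.03878.
\bibitem{Hei51} E. Heinz, Math. Ann. {\bf 123}, 415 (1951).
\bibitem{Gla63} G. Glaeser, Ann. Inst. Fourier {\bf 13}, 203 (1963).
\end{thebibliography}
\end{document}
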